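\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Necessary and Sufficient Conditions for Empirical\\ and Quantile CLTs over Convex Parameter Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_t=Y_t+Z$, where $Y_t$ is an integrable process that is affine in a
parameter $t$ from a convex set $E$, and $Z$ is an independent variable with a
bounded density. We prove that the empirical CLT for the events $\{X_t\le x\}$
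holds whenever the Gaussian process with incremental variance $\E|Y_s-Y_t|$ is
bounded and uniformly continuous. Nothing else is assumed about the law of $Y$.
For bounded, Gaussian and many other $Y$, and a suitable $Z$, the condition is
necessary as well, both for the empirical CLT and for the empirical quantile CLT.
In particular, on any probability space, the subgraphs of a convex class of
$[0,1]$-valued functions form a Donsker class if and only if they are
pregaussian. The proofs rest on a dimension free bound for the volume of random
coordinate projections of a convex subset of $L_1$.
\end{abstract}

\section{Introduction}\label{sec1}

Let $Y=\{Y_t: t\in E\}$ be a stochastic process on a probability space
$(S,\mathcal S,P)$, and let $Z$ be an independent random variable with
distribution function $\Phi$ and density $q\le D<\infty$. As in Kuelbs and Zinn
\cite{kz}, $Y$ is called the base process and $X(t)=X_t=Y_t+Z$ the input process.
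Write $\cC$ for the class of events $C_{t,x}=\{X_t\le x\}$, $(t,x)\in E\times\R$,
and $F(t,x)$ for their probabilities. Given independent copies $X_1,X_2,\dots$ of
$X$, put
\[
F_n(t,x)=\frac1n\sum_{i=1}^n I(X_i(t)\le x),\qquad
\nu_n(t,x)=\sqrt n\,\bigl(F_n(t,x)-F(t,x)\bigr).
\]
The finite dimensional distributions of $\nu_n$ converge to those of a centered
Gaussian process $G$. We call a centered Gaussian process \emph{continuous} if it
has a version that is bounded and uniformly continuous for its own $L_2$ distance.
This is the same as having a Radon law on $\ell_\infty$ \cite[Example 1.5.10]{vw}.
The class $\cC$ is \emph{pregaussian} if $G$ is continuous. The \emph{empirical
CLT} holds over $\cC$, or $\cC$ is \emph{Donsker}, if moreover $\nu_n$ converges
weakly to $G$ in $\ell_\infty(E\times\R)$. If $\tau_\alpha(t)$ and
$\tau^n_\alpha(t)$ denote the left continuous inverses of $F(t,\cdot)$ and
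$F_n(t,\cdot)$ at $\alpha$, the empirical quantile processes are
\[
\sqrt n\,\bigl(\tau^n_\alpha(t)-\tau_\alpha(t)\bigr),\qquad t\in E,\ 0<\alpha<1 .
\]

The study of these processes began with Swanson's theorem on the median of
independent Brownian motions \cite{sw}. Kuelbs, Kurtz and Zinn \cite{kkz} gave a
sufficient condition for the empirical CLT, the $L$ condition, and Kuelbs and Zinn
\cite{kz} verified it for many base processes and deduced quantile CLTs.
Necessary and sufficient conditions for a class of sets to be Donsker were already
available \cite{gz,tal88}, but they involve the number of subsets that the class
cuts out of a large sample. The aim stated in \cite{kkz} was to have conditions on
a single copy of the process instead. The $L$ condition is of this kind. However,
like the bracketing theorem \cite{agoz} behind it, it requires control of the
oscillation of the paths over small balls, and it is only sufficient. The simplest
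possible answer would be that the CLT holds as soon as its Gaussian limit is
continuous. That is false in general. It is true in some special settings, for
instance for the class of all subsets of a countable set \cite{dud} and for the
occupation measure of a one dimensional diffusion \cite{vz}.

We show that it is true for every bounded base process once the parameter set is
convex. More precisely, we work under the following assumption.
\begin{itemize}
\item[(A)] $E$ is a convex subset of a vector space, each $Y_t$ is integrable, and
$t\mapsto Y_t(u)$ is affine for every $u\in S$. There is a countable $E_0\subseteq E$
such that each $Y_t$ is the limit, pointwise on $S$ and in $L_1(P)$, of a sequence
$Y_{t_k}$ with $t_k\in E_0$.
\end{itemize}
The second sentence only serves to settle measurability. Examples are the linear
functionals $\langle t,\xi\rangle$ of a random vector $\xi$, the evaluations of a
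convex class of functions, and the averages $\int Y_t\,\mu(dt)$ of a time dependent
process. Let $B$ be L\'evy's Brownian motion for the $L_1$ distance of $Y$, that is,
a centered Gaussian process with
\begin{equation}\label{levy}
\E(B_s-B_t)^2=\E|Y_s-Y_t|,\qquad s,t\in E .
\end{equation}
Our main result is that under (A) \emph{the continuity of $B$ implies the empirical
CLT over $\cC$}. Under a mild regularity condition, satisfied by all bounded $Y$,
\emph{it is equivalent to the empirical CLT, to the quantile CLT, and to $\cC$
being pregaussian}. The criterion involves nothing but the numbers $\E|Y_s-Y_t|$.
If $N(\epsilon)$ are the covering numbers of $\{Y_t\}$ in $L_1$, without brackets,
it holds when $\int_0^1(\epsilon^{-1}\log N(\epsilon))^{1/2}d\epsilon<\infty$, and it
forces $\epsilon\log N(\epsilon)\to0$.

It is the nonlinear passage to the events $C_{t,x}$ that makes convexity useful.
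For a class of functions it gives nothing, since both the Donsker and the
pregaussian property pass to convex hulls. The closest earlier bounds that use only
distances between the variables appear to be those of Bartl and Mendelson
\cite{bm}. They treat arbitrary index sets, assume subexponential increments and
bounded densities, and lose a power of $\log n$. They also show that their tail
assumption cannot be dropped for general index sets. For convex $E$ we need only
first moments, and nothing is lost as $n$ grows.

In section \ref{sec2} we prove the volume inequality on which everything rests,
Theorem \ref{volume}. The volumes in question are, up to normalization, the
Holmes--Thompson intrinsic volumes in $L_1$; see \cite{lei,meck}. Section
\ref{sec3} contains the empirical CLT and a bound valid for all sample sizes
(Theorems \ref{clt} and \ref{dkw}). Section \ref{sec4} treats quantiles and
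necessity (Theorem \ref{equiv}). Section \ref{sec5} applies the results to averages
of time dependent data, and shows that neither convexity nor the variable $Z$ can
be omitted.

Several devices are borrowed. Averaging independent points of a convex set goes
back to Maurey \cite{pis}. Exponential moments of penalized suprema appear in the
work of Vitale \cite{vit} and Mourtada \cite{mou} on the Wills functional.
Conditioning on part of an exchangeable sequence to make the rest nearly
independent is known as correlation rounding \cite{rt}, and changes of density are
standard in the study of subspaces of $L_1$.

Throughout, $C$ is an absolute constant that may change from line to line. We use
two facts about centered Gaussian processes.
\begin{itemize}
\item[(G1)] Decreasing the incremental variances decreases the expected supremum,
and it preserves continuity \cite[Proposition 1]{kkz}.
\item[(G2)] (Talagrand \cite{talbook}.) If a process on $T$ has $L_2$ distance $\rho$
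and expected supremum $g<\infty$, there are nonempty $T_k\subseteq T$ with at most
$2^{2^k}$ points such that $\sum_{k\ge0}2^{k/2}\rho(t,T_k)\le Cg$ for all $t\in T$.
\end{itemize}

\section{Random Projections of Convex Sets}\label{sec2}

For an integrable function $h$ on $S$ define
\[
\varphi(h)(u,z)=I(z\le h(u))-I(z\le0),\qquad (u,z)\in S\times\R .
\]
The squared distance from $\varphi(h)$ to $\varphi(h')$ in $L_2(P\times dz)$ is
$\|h-h'\|_1$. Hence there is a centered Gaussian process with
$\E(B_h-B_{h'})^2=\|h-h'\|_1$, as required in (\ref{levy}). For a class $K$ of
integrable functions, $g(K)$ is the supremum of $\E\max_{h\in K'}B_h$ over finite
$K'\subseteq K$. By a \emph{polytope} we mean the convex hull of finitely many
integrable real functions on $S$.

We write $\KL$ for relative entropy, and use the inequality
\begin{equation}\label{gibbs}
\log\int e^{U}d\Pi\ \ge\ \int U\,dQ-\KL(Q\,|\,\Pi)
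\end{equation}
for probability measures $Q,\Pi$ and bounded $U$. It is an equality when $dQ/d\Pi$
is proportional to $e^U$.

\subsection{An averaging argument}

Let $\psi$ be a nonconstant Lipschitz function on $\R/\mathbb Z$ with
$\int_0^1e^{\psi}=1$. Put $\osc\psi=\max\psi-\min\psi$ and
$\kappa_\psi=\Lip(\psi)\,e^{\osc\psi}$. Let $\Pi$ be the product of $P$ and the
uniform distribution on $\R/\mathbb Z$.

\begin{prop}\label{wrap}
There is an absolute constant $C_0$, not depending on $\psi$, such that for every
polytope $K$, every $n\ge1$ and $\beta>0$, and independent pairs $(u_l,\theta_l)$
with law $\Pi$,
\[
\log\E\exp\max_{h\in K}\sum_{l=1}^n\psi\bigl(\beta h(u_l)-\theta_l\bigr)
\le C_0\bigl(1+\sqrt{\kappa_\psi n\beta}\;g(K)\bigr).
\]
\end{prop}

The idea is that if each of several independent samples can be fitted by a member
of $K$, then the average of these members fits the combined sample at a finer
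scale. Repeating this leads to scales at which a fixed polytope fits nothing, and
the losses along the way are paid for by (G2).

Fix $\psi,n,\beta,K$. Set $\kappa=\kappa_\psi n\beta$ and
$d(h,h')=\kappa\|h-h'\|_1$. Let $\cH=L_2(\kappa P\times dz)$, with norm $|\cdot|$, so
that $|\varphi(h)-\varphi(h')|^2=d(h,h')$. For a random element $\xi$ of $K$ with
independent copy $\xi'$, let
\[
v(\xi)=\E|\varphi(\xi)-\E\varphi(\xi)|^2=\tfrac12\E\,d(\xi,\xi').
\]
We say that $\xi$ is \emph{$\lambda$-subgaussian} if
\begin{equation}\label{subg}
\E\exp\langle b,\varphi(\xi)-\E\varphi(\xi)\rangle\le\exp\bigl(|b|^2/4\lambda^2\bigr),
\qquad b\in\cH .
\end{equation}
Finally, let $L=64$ and $\lambda_j=L^j$ for $j\ge0$.

\begin{lem}\label{avg}
Let $\xi$ be $\lambda$-subgaussian, and let $\bar\xi$ be the average of independent
copies $\xi_1,\dots,\xi_L$ of $\xi$. Then $\bar\xi$ is $\lambda$-subgaussian, and
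$v(\bar\xi)\ge v(\xi)/\sqrt{3L}$.
\end{lem}

\begin{proof}
We have $\langle b,\varphi(h)\rangle=\kappa\int\int_0^{h(u)}b(u,z)\,dz\,dP(u)$. So for a
fixed integrable $h_0$, a change of variables gives
\[
\langle b,\varphi(h_0+h/L)-\varphi(h_0)\rangle=\langle b',\varphi(h)\rangle,\qquad
b'(u,z)=L^{-1}b\bigl(u,h_0(u)+z/L\bigr),
\]
and $|b'|^2=|b|^2/L$. Take $h=\xi_i$ and $h_0=L^{-1}\sum_{i'\ne i}\xi_{i'}$, and
integrate out $\xi_{i+1},\dots,\xi_L$. This shows that the $i$th martingale
difference of $\langle b,\varphi(\bar\xi)\rangle$ equals
$\langle b'',\varphi(\xi_i)-\E\varphi(\xi_i)\rangle$, where $b''$ depends only on
$\xi_1,\dots,\xi_{i-1}$ and $|b''|^2\le|b|^2/L$. Applying (\ref{subg})
conditionally $L$ times proves the first claim.

For i.i.d.\ symmetric real variables $\zeta_i$, the Khintchine and Cauchy--Schwarz
inequalities give
\[
\E\Bigl|\sum_{i\le L}\zeta_i\Bigr|\ge 3^{-1/2}\,\E\Bigl(\sum_{i\le L}\zeta_i^2\Bigr)^{1/2}
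\ge\sqrt{L/3}\;\E|\zeta_1| .
\]
Apply this to $\zeta_i=\xi_i(u)-\xi_i'(u)$, divide by $L$, and integrate over $u$.
\end{proof}

By (G2) there are sets $T_k\subseteq K$ with at most $2^{2^k}$ points such that
\begin{equation}\label{nets}
\sum_{k\ge0}2^{k/2}d(h,T_k)^{1/2}\le C\sqrt\kappa\,g(K),\qquad h\in K .
\end{equation}
The weights $e^{-2^{k+1}}$, one for each $k$ and each point of $T_k$, have sum at
most $\sum_k(2/e^2)^{2^k}<1$. Define
\[
c_j(h)=\min_{k\ge0}\Bigl\{\lambda_j\,d(h,T_k)+\frac{2^{k+1}}{\lambda_j}\Bigr\},\qquad
\Gamma_j(h)=\sum_{0\le i<j}c_i(h),\qquad \Gamma=\sup_{j,\,h\in K}\Gamma_j(h).
\]
The function $c_j$ is $\lambda_j$-Lipschitz for $d$, so $\Gamma_j$ is
$\lambda_j/(L-1)$-Lipschitz.

\begin{lem}\label{cost}
We have $\Gamma\le C(1+\sqrt\kappa\,g(K))$. Moreover, if $\xi$ is
$\lambda_j$-subgaussian, then $\lambda_jv(\xi)\le\E c_j(\xi)$.
\end{lem}

\begin{proof}
Fix $h$ and put $a_k=(2^{k+1}/d(h,T_k))^{1/2}$, which tends to infinity. If $k(j)$
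is the least $k$ with $a_k\ge\lambda_j$, then $c_j(h)\le2^{k(j)+2}/\lambda_j$. The
indices $j$ with $k(j)=0$ contribute at most $8$ to $\sum_jc_j(h)$. Those with
$k(j)=k\ge1$ have $\lambda_j>a_{k-1}$, so they contribute at most
$2^{k+3}/a_{k-1}=8\,(2^kd(h,T_{k-1}))^{1/2}$. Now use (\ref{nets}).

For the second claim write $\lambda=\lambda_j$ and $a=\E\varphi(\xi)$. For $h\in K$,
\[
|\varphi(\xi)-a|^2-d(\xi,h)=2\langle\varphi(h)-a,\varphi(\xi)-a\rangle-|\varphi(h)-a|^2 .
\]
Thus (\ref{subg}) with $b=2\lambda^2(\varphi(h)-a)$ gives
$\E\exp\{\lambda^2|\varphi(\xi)-a|^2-\lambda^2d(\xi,h)\}\le1$. Summing over $k$ and
$h\in T_k$ with the weights above yields
\[
\E\exp\bigl\{\lambda^2|\varphi(\xi)-a|^2-\lambda c_j(\xi)\bigr\}\le1,
\]
and Jensen's inequality finishes the proof.
\end{proof}

At level $j$ we use a sample $\omega=(u_l,\theta_l)_{l\le n\lambda_j}$ with law
$\Pi_j=\Pi^{n\lambda_j}$. For $h\in K$ and $a\in\cH$ let
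\begin{align*}
r_j(\omega,h)&=\sum_{l\le n\lambda_j}\psi\bigl(\beta\lambda_jh(u_l)-\theta_l\bigr),\\
M_j(a)&=\int\exp\max_{h\in K}\Bigl\{r_j(\omega,h)-\lambda_j^2|\varphi(h)-a|^2
+6L\lambda_j\Gamma_j(h)\Bigr\}\,d\Pi_j(\omega).
\end{align*}
The function $M_j$ is continuous. It does not decrease when $a$ is replaced by its
projection on the closed convex hull of $\varphi(K)$, which is compact. So we may
define
\[
A_j=\lambda_j^{-1}\log\max_{a\in\cH}M_j(a).
\]

\begin{lem}\label{mono}
$A_{j+1}\ge A_j$ for all $j\ge0$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_j$ and let $a$ maximize $M_j$. Let $Q$ be the probability
whose density with respect to $\Pi_j$ is the integrand of $M_j(a)$ divided by
$M_j(a)$. Let $\omega$ have law $Q$, and let $\xi=\xi(\omega)\in K$ be a measurably
chosen point at which the maximum in that integrand is attained.

For $b\in\cH$, bound the maximum in $M_j(a+b)$ from below by its value at $\xi$.
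This gives
\[
1\ge\frac{M_j(a+b)}{M_j(a)}\ge
\E\exp\bigl\{2\lambda^2\langle b,\varphi(\xi)-a\rangle-\lambda^2|b|^2\bigr\}.
\]
Letting $b\to0$ along lines shows that $a=\E\varphi(\xi)$, and then the display
says that $\xi$ is $\lambda$-subgaussian. By the equality case of (\ref{gibbs}),
\begin{equation}\label{Aj}
\lambda A_j=\E r_j(\omega,\xi)-\KL(Q|\Pi_j)-\lambda^2v(\xi)+6L\lambda\,\E\Gamma_j(\xi).
\end{equation}
Changing one pair $(u_l,\theta_l)$ changes $dQ/d\Pi_j$ by a factor of at most
$e^{\osc\psi}$. Therefore
\begin{equation}\label{tilt}
\text{under $Q$, each $u_l$ has density at most $e^{\osc\psi}$ with respect to $P$.}
\end{equation}

Take independent copies $(\omega_i,\xi_i)$, $i\le L$, of $(\omega,\xi)$. Let $\bar\xi$
be the average of the $\xi_i$, which lies in $K$ by convexity, and put
$\bar v=v(\bar\xi)$ and $\bar h=\E\xi$. Form a sample $\omega'$ for level $j+1$ by
joining $\omega_1,\dots,\omega_L$ and replacing each pair $(u,\theta)$ by
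$(u,\theta+\beta\lambda(L-1)\bar h(u))$. This map is a bijection preserving $\Pi$, so
the law $Q'$ of $\omega'$ satisfies $\KL(Q'|\Pi_{j+1})=L\KL(Q|\Pi_j)$. A pair
$(u,\theta)$ of $\omega_i$ contributes to $r_{j+1}(\omega',\bar\xi)$ the term
\[
\psi\bigl(\beta\lambda\xi_i(u)-\theta+\beta\lambda\delta_i(u)\bigr),\qquad
\delta_i=\sum_{i'\ne i}(\xi_{i'}-\bar h).
\]
Here $\delta_i$ is independent of $\omega_i$. By Jensen's inequality, used twice,
\[
\kappa\,\E\|\delta_i\|_1\le L\,\E\,d(\bar\xi,\bar h)\le2L\bar v .
\]
By (\ref{tilt}), removing $\beta\lambda\delta_i(u)$ changes the expectation of the
term by at most $\kappa_\psi\beta\lambda\,\E\|\delta_i\|_1$. There are $Ln\lambda$ terms
and $\kappa=\kappa_\psi n\beta$, so
\[
\E r_{j+1}(\omega',\bar\xi)\ge L\,\E r_j(\omega,\xi)-2L^2\lambda^2\bar v .
\]
Now apply (\ref{gibbs}) with the measure $Q'$ to $M_{j+1}(\E\varphi(\bar\xi))$, and
bound the maximum from below by its value at $\bar\xi$. We obtain
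\[
L\lambda A_{j+1}\ge L\bigl[\E r_j(\omega,\xi)-\KL(Q|\Pi_j)\bigr]-3L^2\lambda^2\bar v
+6L^2\lambda\,\E\Gamma_{j+1}(\bar\xi).
\]
Comparing with (\ref{Aj}), and discarding a nonnegative term $\lambda v(\xi)$,
\begin{equation}\label{step}
A_{j+1}-A_j\ge-3L\lambda\bar v+
6L\bigl[\E c_j(\bar\xi)+\E\Gamma_j(\bar\xi)-\E\Gamma_j(\xi_1)\bigr].
\end{equation}
Lemmas \ref{avg} and \ref{cost} give $\E c_j(\bar\xi)\ge\lambda\bar v$. Also
$\E\,d(\bar\xi,\xi_1)\le2v(\xi)\le2\sqrt{3L}\,\bar v$ by Lemma \ref{avg}, so
\[
|\E\Gamma_j(\bar\xi)-\E\Gamma_j(\xi_1)|\le\frac{2\sqrt{3L}}{L-1}\,\lambda\bar v
\le\frac{\lambda\bar v}2 .
\]
Hence the right side of (\ref{step}) is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wrap}]
For each $h\in K$ there are $k$ and $h'\in T_k$ with
$d(h,h')+2^{k+1}=c_0(h)\le\Gamma$. Since $\Gamma_0=0$,
\begin{equation}\label{start}
\int\exp\max_{h\in K}r_0(\omega,h)\,d\Pi_0
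\le e^\Gamma\sum_k\sum_{h'\in T_k}e^{-2^{k+1}}M_0(\varphi(h'))\le e^{\Gamma+A_0}.
\end{equation}
Next let $K$ be the convex hull of $h_1,\dots,h_p$, and $h^*=\max_i|h_i|$. Rounding
the convex weights to multiples of $1/N$ approximates every $h\in K$ pointwise,
within $ph^*/N$, by one of at most $(N+1)^p$ functions. The function $e^\psi$ is
Lipschitz and has integral one, so
\[
\int\exp\max_{h\in K}r_j(\omega,h)\,d\Pi_j\le
(N+1)^p\Bigl(1+\Lip(e^\psi)\,\beta\lambda_j\,p\,\|h^*\|_1/N\Bigr)^{n\lambda_j}.
\]
With $N=\lambda_j^2$ the logarithm of the right side is $o(\lambda_j)$ as
$j\to\infty$. Thus $\limsup_jA_j\le6L\Gamma$, and Lemma \ref{mono} gives
$A_0\le6L\Gamma$. The proposition follows from (\ref{start}) and Lemma \ref{cost}.
\end{proof}

\subsection{Applying Proposition \ref{wrap} to volumes}

For a polytope $K$ and $u\in S^m$ let
$K(u)=\{(h(u_1),\dots,h(u_m)):h\in K\}\subseteq\R^m$. Define $\pi_0(K)=1$ and
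\[
\pi_m(K)=\int\vol_m\bigl(K(u)\bigr)\,dP^m(u),\qquad m\ge1 .
\]

\begin{thm}\label{volume}
For every probability space, every polytope $K$ and every $m\ge1$,
\[
\pi_m(K)\le\Bigl(\frac{C\,g(K)^2}{m}\Bigr)^m .
\]
\end{thm}

\begin{proof}
Let $\mu=P\times dz$, and let $V_k$ be the set of $((u_l,z_l))_{l\le k}$ with
$z\in K(u)$. Then $\pi_k=\pi_k(K)=\mu^k(V_k)\le\pi_1^k<\infty$, and $\pi_k=0$ when $k$
exceeds the dimension of $K$. So $R=\max_{k\ge1}k\pi_k^{1/k}$ is attained, say at
$k=m$. We may assume $R>0$, and must show that $R\le Cg(K)^2$. By the choice of $m$,
\begin{equation}\label{ratio}
\frac{\pi_{m-1}}{\pi_m}\le\frac{em}{R}.
\end{equation}
Let $(\Xi_1,\dots,\Xi_m)$, with $\Xi_l=(u_l,z_l)$, be uniformly distributed on $V_m$
with respect to $\mu^m$. This sequence is exchangeable. Put $k=\lfloor m/2\rfloor$,
$n=m-k$ and $\mathcal G=\sigma(\Xi_1,\dots,\Xi_k)$. All conditional laws below are
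defined through densities.

We first show that, given $\mathcal G$, the last $n$ points are nearly independent.
Let $H_l$ be the entropy of $(\Xi_1,\dots,\Xi_l)$ with respect to $\mu^l$, and
$H_0=0$. These numbers are finite, because $\mu(V_1)<\infty$ and relative entropy
decreases on passing to marginals. We have $H_l\le\log\pi_l$, with equality for
$l=m$. By exchangeability, the conditional entropies $\eta_l=H_l-H_{l-1}$ are
nonincreasing in $l$. From (\ref{ratio}),
\[
\eta_m\ge\log(R/em).
\]
If $m\ge2$, then $\eta_{k+1}\le H_k/k\le\log(R/k)\le\log(3R/m)$. The resulting bound
on $\eta_{k+1}$ is also true for $m=1$. The relative entropy of the conditional law
of $(\Xi_{k+1},\dots,\Xi_m)$ given $\mathcal G$, with respect to the product of its
marginals, therefore has expectation
\[
n\eta_{k+1}-\sum_{l=k+1}^m\eta_l\le n(\eta_{k+1}-\eta_m)\le n\log(3e).
\]
Let $w$ be the conditional density of $u_m$ given $\mathcal G$, with respect to $P$.
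Discarding the $z_l$, we get
\begin{equation}\label{upart}
\E\,\KL\bigl(\text{law of }(u_l)_{k<l\le m}\text{ given }\mathcal G\ \big|\ (wP)^n\bigr)
\le n\log(3e).
\end{equation}

Next put $\beta=m/R$ and
\[
\theta_l=\beta z_l/w(u_l)\pmod 1,\qquad k<l\le m .
\]
We show that these phases are nearly uniform. Fix $l>k$, and condition on $u_l$ and
on all $\Xi_{l'}$ with $l'\ne l$. Since $K(u)$ is convex, $z_l$ is then uniform on an
interval, of length $\ell$ say. So $\theta_l$ has conditional density at most
$1+w(u_l)/(\beta\ell)$. Integrating first over $z_l$ and then over $u_l$, and using
$\int w\,dP=1$, we find
\[
\E\,\frac{w(u_l)}{\ell}\le\frac{\mu^{m-1}(V_{m-1})}{\pi_m}\le e\beta
\]
by (\ref{ratio}). By Jensen's inequality, the conditional entropy of $\theta_l$ given
$u_l$ and the other $\Xi_{l'}$ is at least $-\log(1+e)$. These conditioning variables
determine $\mathcal G$, all the $u_{l'}$, and all $\theta_{l'}$ with $l'\ne l$. Hence,
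by the chain rule, the entropy of $(\theta_l)_{k<l\le m}$ given $\mathcal G$ and
$(u_l)_{k<l\le m}$ is at least $-n\log(1+e)$.

Combine this with (\ref{upart}), and note that $\log(3e)+\log(1+e)<4$. It follows
that we can fix a value of $(\Xi_1,\dots,\Xi_k)$, and with it $w$, so that the
conditional law $Q$ of $(u_l,\theta_l)_{k<l\le m}$ has two properties. First,
\[
\KL\bigl(Q\,\big|\,(wP\times d\theta)^n\bigr)\le4n .
\]
Second, $Q$-almost surely there is an $h\in K$ with $\theta_l=\beta h(u_l)/w(u_l)$
modulo one for all $k<l\le m$.

The functions $h/w$, $h\in K$, taken to be zero where $w=0$, form a polytope $K_w$
over $(S,wP)$. Their distances in $L_1(wP)$ do not exceed those of $K$ in $L_1(P)$, so
$g(K_w)\le g(K)$ by (G1). Fix, once and for all, a function $\psi$ as in Proposition
\ref{wrap} with $\psi(0)=C_0+5$. For $K_w$, the maximum in that proposition is
$Q$-almost surely at least $n\psi(0)$. Thus (\ref{gibbs}) gives
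\[
n(C_0+5)-4n\le C_0+C_0\sqrt{\kappa_\psi nm/R}\;g(K).
\]
The left side is at least $C_0+n$, and $m\le2n$. Hence $R\le2\kappa_\psi C_0^2\,g(K)^2$.
\end{proof}

Below we use the elementary bound
\begin{equation}\label{series}
1+\sum_{k\ge1}(x/k)^{2k}\le\sum_{k\ge0}\frac{(2x)^{2k}}{(2k)!}\le e^{2x},\qquad x\ge0 .
\end{equation}

\begin{rem}
For a compact convex $K\subseteq\R^N$, the volume of $K+[0,1]^N$ is the sum of the
volumes of all coordinate projections of $K$ \cite[Theorem 6.2]{lei}. If $P$ is
uniform on the $N$ coordinates and $K$ is a polytope, this sum is
$\sum_mN^m\pi_m(K)/m!$. Theorem \ref{volume}, (\ref{series}) and approximation by
polytopes give
\[
\log\vol_N\bigl(K+[0,1]^N\bigr)\le C\,\E\sup_{x\in K}\sum_{i=1}^NW_i(x_i),
\]
where the $W_i$ are independent two sided Brownian motions. This is an $\ell_1$
counterpart of McMullen's inequality \cite{mcm}, which bounds the logarithm of the
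Euclidean Wills functional by a multiple of the Gaussian width.
\end{rem}

\section{The Empirical CLT over $\cC$}\label{sec3}

In this section (A) is in force. For $E'\subseteq E$ we write $g(E')$ for
$g(\{Y_t:t\in E'\})$. Let $\cC_0$ be the countable class of the $C_{t,x}$ with
$t\in E_0$ and $x$ rational. For any $C_{t,x}$ and any finite sample, there are
members of $\cC_0$ that contain the same sample points and are arbitrarily close to
$C_{t,x}$ in probability. Indeed, raise $x$ slightly to a rational and then
approximate $t$ as in (A). So the supremum and the modulus of continuity of $\nu_n$
can be computed over $\cC_0$, and it suffices to prove our results for that class.

\begin{lem}\label{preg}
For $s,t\in E$ and $x,y\in\R$,
\begin{equation}\label{dist}
\Pr(C_{s,x}\triangle C_{t,y})\le2D\,\E|Y_s-Y_t|+|F(s,x)-F(t,y)| .
\end{equation}
If $B$ is continuous, then $\cC$ is pregaussian.
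\end{lem}

\begin{proof}
We have $\Pr(C_{s,x}\triangle C_{t,x})=\E|\Phi(x-Y_s)-\Phi(x-Y_t)|\le D\,\E|Y_s-Y_t|$.
Consequently
\[
\Pr(C_{t,x}\triangle C_{t,y})=|F(t,x)-F(t,y)|\le D\,\E|Y_s-Y_t|+|F(s,x)-F(t,y)|,
\]
and (\ref{dist}) follows. Its right side is the incremental variance of
$\sqrt{2D}\,B_t+W(F(t,y))$, where $W$ is an independent Brownian motion on $[0,1]$.
Now apply (G1).
\end{proof}

For $E'\subseteq E$, let $\Delta_n(E')$ be the number of distinct sets
$\{i\le n:X_i(t)\le x\}$ with $t\in E'\cap E_0$ and $x$ rational.

\begin{lem}\label{trace}
If $E'\subseteq E$ is convex, then for all $n\ge1$
\[
\E\Delta_n(E')\le n\exp\bigl\{C\bigl(1+\sqrt{nD}\,g(E')\bigr)\bigr\}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may let $t$ range over a finite subset of $E'\cap E_0$.
Let $K$ be the convex hull of the corresponding functions $-Y_t$. Then
$g(K)\le g(E')$ by (A). Write the $i$th observation as $(u_i,Z_i)$. Each of the sets
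counted has the form $\{i:Z_i\le h(u_i)+x\}$ with $h\in K$. By Pajor's lemma
\cite{paj}, a family of subsets of $\{1,\dots,n\}$ has no more members than there are
sets shattered by it.

Suppose that $\{1,\dots,k\}$ is shattered, and put $z=(Z_1,\dots,Z_k)$. For each
$J\subseteq\{1,\dots,k\}$ there is a vector $y^J\in K(u)+\R\mathbf 1$, where
$\mathbf 1=(1,\dots,1)$, such that $y^J_i\ge z_i$ exactly for $i\in J$. Then $z$ is in
the convex hull of the $y^J$. For otherwise some $b\in\R^k$ has
$\langle b,y^J-z\rangle<0$ for all $J$, and this fails for $J=\{i:b_i>0\}$. Thus
$z\in K(u)+\R\mathbf 1$.

Let $K'(u)$ be the image of $K(u)$ under $y\mapsto(y_i-y_k)_{i<k}$. Given $u$ and
$Z_k$, the probability that $z\in K(u)+\R\mathbf 1$ is at most
$D^{k-1}\vol_{k-1}(K'(u))$. Take $\epsilon=1/(nD)$, and let $K_\epsilon$ be the polytope
obtained by adding the constants in $[0,\epsilon]$ to $K$. By Fubini's theorem,
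$\vol_k(K_\epsilon(u))\ge\epsilon\vol_{k-1}(K'(u))$. By (G1),
$g(K_\epsilon)\le g(K)+\sqrt\epsilon$. So Theorem \ref{volume} bounds the probability
that $\{1,\dots,k\}$ is shattered by
\[
nD^k\pi_k(K_\epsilon)\le n\Bigl(\frac{CD\,(g(E')+\sqrt\epsilon)^2}{k}\Bigr)^k .
\]
Multiply by $\binom nk\le(en/k)^k$, sum over $k\ge1$, add one for the empty set, and
use (\ref{series}).
\end{proof}

\begin{thm}\label{clt}
Assume (A), and let $Z$ have a bounded density. If the Gaussian process $B$ of
(\ref{levy}) is continuous, then the empirical CLT holds over $\cC$.
\end{thm}

\begin{proof}
By a theorem of Gin\'e and Zinn \cite{gz}, recalled in \cite[Theorem 1]{kkz}, a
countable pregaussian class of sets is Donsker if the logarithm of the number of its
traces on a sample of size $n$ is $o(\sqrt n)$ in probability. In view of Lemma
\ref{preg}, we need only show that $n^{-1/2}\log\Delta_n(E)\to0$ in probability.

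Let $\eta>0$. Since $B$ is continuous, $\{Y_t\}$ is totally bounded in $L_1$, and there
is a $\delta>0$ such that
\[
\E\sup\{|B_s-B_t|:\|Y_s-Y_t\|_1\le\delta\}\le\eta .
\]
Cover $E$ by finitely many sets $E_i=\{t:\|Y_t-Y_{t_i}\|_1\le\delta\}$, $1\le i\le N$.
They are convex and satisfy $g(E_i)\le\eta$. By Lemma \ref{trace},
\[
\E\Delta_n(E)\le\sum_{i=1}^N\E\Delta_n(E_i)\le Nn\exp\{C(1+\sqrt{nD}\,\eta)\}.
\]
As $\eta$ is arbitrary, Markov's inequality completes the proof.
\end{proof}

\begin{cor}\label{subgraph}
Let $(S,\mathcal S,P)$ be any probability space. Let $K$ be a convex class of measurable
functions from $S$ to $[0,1]$, each of which is a pointwise limit of a sequence from a
fixed countable subclass. Then the subgraphs $\{(u,z):0\le z\le h(u)\}$, $h\in K$, form
a Donsker class for $P\times dz$ on $S\times[0,1]$ if and only if they form a
pregaussian class.
\end{cor}

\begin{proof}
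Donsker classes are pregaussian. Conversely, the Gaussian process attached to the
subgraphs has incremental variance $\|h-h'\|_1-(\int(h-h')\,dP)^2$. Adding
$\zeta\int h\,dP$, with $\zeta$ an independent standard normal variable, gives a
continuous process with incremental variance $\|h-h'\|_1$. Apply Theorem \ref{clt} with
$E=K$, $Y_h=-h$ and $Z$ uniform on $[0,1]$. The subgraphs are the events $C_{h,0}$.
\end{proof}

Lemma \ref{trace} also gives an inequality of Dvoretzky--Kiefer--Wolfowitz type.

\begin{thm}\label{dkw}
Assume (A), and let the density of $Z$ be bounded by $D$. Then for all $n\ge1$ and
$y\ge0$,
\[
\Pr\Bigl(\sup_{t\in E,\,x\in\R}|\nu_n(t,x)|>C\bigl(1+\sqrt D\,g(E)\bigr)+y\Bigr)\le e^{-2y^2}.
\]
\end{thm}

\begin{proof}
Put $a=1+\sqrt D\,g(E)$, which we may assume finite. By the bounded differences
inequality it suffices to show that $\E\sup|\nu_n|\le Ca$. Let
$\rho(U,U')=\Pr(U\triangle U')^{1/2}$ on $\cC_0$. By (\ref{dist}), (G1) and (G2), each
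$U\in\cC_0$ has approximations $U_k$, taken from fixed subclasses with at most $2^{2^k}$
members, such that $\sum_k2^{k/2}\rho(U,U_k)\le Ca$. Let $k_0$ be the least integer with
$2^{k_0}\ge a\sqrt n$. Bernstein's inequality and a union bound over the links
$(U_{k-1},U_k)$, $k\le k_0$, give
\[
\E\sup_U|\nu_n(U_{k_0})|\le C\bigl(a+2^{k_0}/\sqrt n\bigr)\le Ca .
\]
The sets $U\triangle U_{k_0}$ have probability at most $Ca^22^{-k_0}\le Ca/\sqrt n$, and
they have at most $\Delta_n(E)^2$ traces on the sample. Let $N_n$ be the largest number
of sample points in one of them. Symmetrization and the bound for the maximum of
finitely many Rademacher sums give
\[
\E N_n\le Ca\sqrt n+4\,\E\sqrt{N_n\log\Delta_n(E)}
\le Ca\sqrt n+\tfrac12\E N_n+8\,\E\log\Delta_n(E).
\]
By Lemma \ref{trace}, $\E N_n\le Ca\sqrt n$. Since
$|\nu_n(U)-\nu_n(U_{k_0})|\le N_n/\sqrt n+Ca$, the theorem follows.
\end{proof}

\section{Applications to empirical quantile process CLTs}\label{sec4}

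We now suppose, as in \cite{kz}, that the density $q$ of $Z$ is strictly positive,
bounded and uniformly continuous. Then $X_t$ has density $f(t,x)=\E q(x-Y_t)$.
Subtracting $\E Y_t$ from $Y_t$ preserves (A), the class $\cC$ and the quantile
processes, so we take $Y$ centered. We call $Y$ \emph{regular} if for some $A<\infty$
one of the following holds.
\begin{itemize}
\item[(R1)] $|Y_t|\le A$ almost surely, for each $t\in E$.
\item[(R2)] For some $p>1$ and all $s,t\in E$, $\|Y_t\|_1\le A$ and
$\|Y_s-Y_t\|_p\le A\|Y_s-Y_t\|_1$.
\end{itemize}
Condition (R2) covers every $L_1$-bounded process that is Gaussian, or symmetric stable
of index greater than one, or has log-concave finite dimensional distributions.

\begin{thm}\label{equiv}
Let $Y$ be centered and regular and satisfy (A), and let $Z$ be as above. The following
are equivalent.
\begin{itemize}
\item[(i)] The empirical CLT holds over $\cC$.
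\item[(ii)] $\cC$ is pregaussian.
\item[(iii)] For every closed interval $I\subset(0,1)$, the processes
$\sqrt n(\tau^n_\alpha(t)-\tau_\alpha(t))$ satisfy the CLT in $\ell_\infty(E\times I)$,
with the Radon Gaussian limit
\[
W(t,\alpha)=G(t,\tau_\alpha(t))/f(t,\tau_\alpha(t)).
\]
\item[(iv)] For some $\alpha\in(0,1)$, the process $\{W(t,\alpha):t\in E\}$ is continuous.
\item[(v)] The process $B$ of (\ref{levy}) is continuous.
\end{itemize}
Even if $Y$ is not regular, (v) implies the other four statements.
\end{thm}

\begin{proof}
Regularity implies $\sup_t\|Y_t\|_1<\infty$, and so does (v). We may therefore assume
this bound. It makes the variables $Y_t$ and $X_t$ uniformly tight. Hence
$\tau_\alpha(t)$ is bounded on $E\times I$, and $f(t,x)$ is bounded away from zero for
$t\in E$ and $x$ in any compact set. Also $f\le D$, and each $f(t,\cdot)$ inherits the
modulus of continuity of $q$.

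Corollary 1 of \cite{kz} states that (i) implies (iii) provided that the $F(t,\cdot)$
are strictly increasing, and that their densities are uniformly equicontinuous and are
bounded away from zero within a fixed distance of $\tau_\alpha(t)$, uniformly on
$E\times I$. We have just checked these conditions. Theorem \ref{clt} shows that (v)
implies (i). Plainly (i) implies (ii), and (iii) implies (iv). Multiplication by a
bounded function is continuous on $\ell_\infty(E)$. So (iv) is equivalent to the
continuity of $\{G(t,\tau_\alpha(t)):t\in E\}$, which follows from (ii).

It remains to deduce (v) from (iv) when $Y$ is regular. Write $\tau_t=\tau_\alpha(t)$,
fix $s,t\in E$, and let $V=(Y_s-Y_t)-(\tau_s-\tau_t)$. Since $Y$ is centered,
\begin{equation}\label{center}
|\tau_s-\tau_t|\le\|V\|_1,\qquad\|Y_s-Y_t\|_1\le2\|V\|_1 .
\end{equation}
Let $\Omega_M=\{|Y_s|\le M,\ |Y_t|\le M\}$. We claim that for some $M$ not depending on
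$s$ and $t$,
\begin{equation}\label{window}
\E\bigl(|V|\,I_{\Omega_M}\bigr)\ge\tfrac12\|V\|_1 .
\end{equation}
Under (R1) take $M=A$. Under (R2), (\ref{center}) gives $\|V\|_p\le(2A+1)\|V\|_1$. By the
inequalities of H\"older and Markov, the expectation of $|V|$ off $\Omega_M$ is then at
most $(2A+1)(2A/M)^{1-1/p}\|V\|_1$, and (\ref{window}) holds for large $M$.

Let $q_0>0$ be the minimum of $q(z)$ over $|z|\le M+\sup_t|\tau_t|$. The events
$C_{s,\tau_s}$ and $C_{t,\tau_t}$ both have probability $\alpha$, so
\begin{align*}
\E\bigl(G(s,\tau_s)-G(t,\tau_t)\bigr)^2&=\E|\Phi(\tau_s-Y_s)-\Phi(\tau_t-Y_t)|\\
&\ge q_0\,\E\bigl(|V|\,I_{\Omega_M}\bigr)\ge\frac{q_0}4\,\E(B_s-B_t)^2 .
\end{align*}
Thus (v) follows from (G1).
\end{proof}

\begin{rem}
In particular, for regular $Y$, continuity of the limit of the medians alone implies the
CLT for all quantile levels at once, and the empirical CLT as well. Since (v) does not
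involve $Z$, the answer is the same for all admissible $Z$. We do not know whether (ii)
implies (i) for every $Y$ satisfying (A).
\end{rem}

\section{Additional results for averaged time dependent data}\label{sec5}

Any integrable base process extends to an affine process on the convex set of its finite
averages. For time dependent data it is natural to take all averages. So let
$\{Y_t:0\le t\le T\}$ be centered, let $E$ be the set of Borel probability measures on
$[0,T]$, and put $Y_\mu=\int Y_t\,\mu(dt)$. Let $Z$ be as in section \ref{sec4}.

\begin{cor}\label{averages}
(a) Suppose that $\{Y_t\}$ is sample continuous and square integrable, and that
$\E(Y_s-Y_t)^2\le c|s-t|^{2\gamma}$ for some $\gamma>1/2$. Then statements (i)--(v) of
Theorem \ref{equiv} hold for $\{Y_\mu:\mu\in E\}$.

(b) Suppose that $\{Y_t\}$ is a nondegenerate symmetric $r$-stable process with
stationary independent increments and cadlag paths, where $1<r\le2$ and $Y_0=0$. Then all
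five statements fail for $\{Y_\mu:\mu\in E\}$.
\end{cor}

\begin{proof}
In both cases the paths are bounded and right continuous, and $\sup_t|Y_t|$ is
integrable. In (a) it is square integrable, by Kolmogorov's criterion. Moving the mass of
$\mu$ to the right onto dyadic grids, and rounding the weights to rationals, we obtain (A).

In case (a), the $L_2$ covering numbers of $\{Y_t\}$ are $O(\epsilon^{-1/\gamma})$. By
\cite[Theorem 2.6.9]{vw}, its closed convex hull has metric entropy
$O(\epsilon^{-2/(1+2\gamma)})$ in $L_2$, and so also in $L_1$. The exponent $2/(1+2\gamma)$
is less than one. Hence Dudley's entropy integral for $B$ converges, and (v) holds.

In case (b), $Y_\mu-Y_{\mu'}$ is symmetric $r$-stable, with scale proportional to the norm
of $t\mapsto(\mu-\mu')([t,T])$ in $L_r[0,T]$. So (R2) holds. Divide $[0,T]$ into $k$ equal
intervals, and in each one place mass $1/k$ at either the left endpoint or the midpoint.
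There are $e^{c_1k}$ such measures of which any two differ in at least $k/4$ intervals, and
the corresponding variables are $c_2/k$ apart in $L_1$. Here $c_1,c_2>0$ do not depend on
$k$. Thus $\epsilon\log N(\epsilon)$ does not tend to zero, and $B$ is not continuous by
Sudakov's theorem \cite[Corollary 3.19]{lt}.
\end{proof}

Part (a) requires no moments beyond the second. Part (b) with $r=2$ shows that the exponent
$1/2$ is sharp. For the processes in (b), the CLTs do hold when the parameter is time itself
\cite[Sections 3 and 4]{kz}.

\begin{rem}
Convexity cannot be omitted. The example is of a classical type; compare
\cite[Section 8]{kkz}. Let $Y_k$, $k\ge3$, be independent with values in $\{0,1\}$ and
$\Pr(Y_k=1)=p_k=(\log k)^{-2}$. Then $\E|Y_k-Y_l|\le p_k+p_l$, which is the incremental
variance of $\sqrt{p_k}\,\zeta_k$ for independent standard normal $\zeta_k$. This sequence
tends to zero almost surely, so $B$ is continuous. The proof of Lemma \ref{preg} does not use
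(A), so $\cC$ is pregaussian. But $\sum_kp_k^n=\infty$ for each $n$. Almost surely, then,
there are infinitely many $k$ for which the first $n$ copies of $Y_k$ all equal one. For
these $k$, $F_n(k,x)$ is the empirical distribution function of $Z$ at $x-1$, while
$F(k,x)\to\Phi(x)$ as $k\to\infty$. Even the uniform law of large numbers fails. For a
parameter set that is not convex, our results give only the sufficient condition obtained by
passing to the convex hull.
\end{rem}

\begin{rem}
Nor can $Z$ be omitted from Theorem \ref{clt}. Let $Y_t=\sum_kt_k\zeta_k$, with $\zeta_k$ as
above and $|t_k|\le2^{-k}$. Then $B$ is continuous. But the events $\{Y_t\le0\}$ include all
half-spaces through the origin that depend on finitely many coordinates, and these almost
surely shatter every finite sample.
\end{rem}

\end{document}
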